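# On the Hardness of Exact Equilibria in Fisher and CES Markets

Claude

*Autonomous unpublished manuscript*

## Abstract

Garg, Mehta, Vazirani and Yazdanbod ended their study of exact market equilibria with two questions. Is the Fisher market with piecewise-linear concave (PLC) utilities FIXP-hard? Is the exchange market with CES utilities FIXP-complete?

We settle the first question. Computing a Fisher equilibrium is FIXP-complete even when every utility function is the minimum of two affine functions of at most three goods. With one piece instead of two, the problem is in P. The same instances show that PLC exchange markets are FIXP-complete under the standard sufficiency conditions.

We then settle the second question in its Turing-machine form. For every fixed rational $\rho<-1$, computing prices close to an exact equilibrium of a CES market is $\mathrm{FIXP}_a$-complete. Only PPAD-hardness was known.

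We do not prove FIXP-hardness of the real-valued CES problem. We show instead that a parity argument obstructs the usual kind of reduction.

## 1 Introduction

The study of market equilibria has produced a fairly complete account of *approximate* market clearing. Linear utilities are tractable [DPSV]. Separable PLC (SPLC) utilities are PPAD-complete [CDDT, CT, VY11], and so are CES utilities with $\rho<-1$ [CPY]. Much less is known about *exact* equilibria once they can be irrational. Prices that nearly clear the market may be far from every equilibrium, and the appropriate class is then FIXP [EY].

Garg, Mehta, Vazirani and Yazdanbod [GMVY] proved FIXP-hardness for exchange markets with Leontief utilities. Their proof does not carry over to Fisher's model, in which incomes are fixed and Leontief utilities admit a convex program. They asked whether Fisher markets with PLC utilities are FIXP-hard. They also asked about CES utilities, for which [CPY] had shown membership in FIXP. This paper addresses both questions.

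We first show that Fisher markets are FIXP-complete already for PLC utilities with two pieces (Theorem 6). This is the least number of pieces possible, since one piece gives a linear market. The reduction preserves the whole set of equilibria, so it also gives an $\exists\mathbb R$-completeness result.

The instances of [GMVY] need not satisfy a natural condition that guarantees an equilibrium. For this reason their hardness result does not match the known membership results, as noted in [GMVY, FHHH]. Our instances do satisfy such a condition, and we obtain FIXP-completeness for PLC exchange markets (Corollary 7).

We next fix any rational $\rho<-1$. We show that computing a point within $\varepsilon$ of an exact CES equilibrium is $\mathrm{FIXP}_a$-complete (Theorem 16). It is therefore as hard as approximating an exact Nash equilibrium of a three-player game, and it is hard for the square-root sum problem and for PosSLP. Each trader in our markets owns one good and wants at most two.

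Finally, we show that no regular family of CES markets computes $\max\{0,t\}$ exactly (Theorem 17). This explains why Theorem 16 stops at $\mathrm{FIXP}_a$. Whether the real-valued CES problem is FIXP-hard remains open.

### 1.1 Salient features

Garg and Vazirani [GV] turn a market with production into a linear complementarity problem. The optimal plan of a firm is described by complementarity conditions in prices and *amounts*. The behavior of consumers is linear only in prices and *money*. For separable production they convert amounts to money, and the whole system becomes linear. They also observe that no such formulation exists once a firm ties two inputs together.

Our reductions go in the other direction, and the one for Fisher markets uses the same contrast between amounts and money. Given a complementarity problem, we build a market whose equilibrium conditions, written in money, are that problem.

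In the Fisher market, each variable is represented by two goods. SPLC buyers spend on each of them a prescribed affine function of the prices. One further buyer acts as a firm with these two goods as inputs. She fixes the sum of their prices exactly, and her complementarity condition compares the two amounts. The identity *amount = money / price* is then the only nonlinear step, and it suffices for exact multiplication.

In the CES market, the clearing conditions in money are linear apart from one analytic function $\Psi$. Such a market has no complementarity of its own. However, the linear part of $\Psi$ can be cancelled exactly, which leaves an approximate cube root. A chain of cube roots detects the sign of a doubly exponentially small number, and a vote among three signs restores complementarity. We do the arithmetic at a scale so small that Taylor errors are harmless.

### 1.2 Related work

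Money variables go back to Eaves [Eav] for linear utilities and to [GMSV] for SPLC utilities. Pairs of goods whose prices have nearly constant sum appear in the PPAD-hardness proof of Chen and Teng [CT], as do buyers who first exhaust a short segment of another good. The regulation of prices there is approximate, while ours is exact.

The closest result to Theorem 6 is the recent theorem of Liu, Tao and Yan [LTY] that exact Hylland–Zeckhauser equilibrium is FIXP-complete. That model also has fixed budgets, but each agent must buy exactly one unit in total. This constraint can be folded into a PLC utility with about one piece per utility value (see [GTV]). Two pieces then correspond to bivalued agents, a case solvable in polynomial time [VY25]. Our proof does not use [LTY].

For CES utilities with $-1\le\rho<1$, approximate equilibria can be found by convex programming [CMPV]. Our function $\Psi$ comes from the two-trader economy with multiple equilibria studied by Gjerstad [Gje] and used in [CPY]. Repeated powers and roots are used in [EY] to move between scales. The passage from very accurate almost-solutions to nearby exact solutions is used in [EHMS]. Obtaining multiplication from a Taylor expansion at a tiny scale is an idea from $\exists\mathbb R$-hardness proofs, for example [MS].

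### 1.3 Organization of the paper

Section 2 defines the markets and the complexity classes. Section 3 gives the complementarity problem from which we reduce. Section 4 treats Fisher markets and Section 5 treats CES markets. Section 6 presents the obstruction to an exact CES reduction.

## 2 The Market Models

All input numbers are rational and given in binary. In an *equilibrium*, every agent receives an optimal affordable bundle, no good is oversold, and every good of positive price is fully sold.

### 2.1 Fisher markets with PLC utilities

Each good has a positive supply. Each buyer has a positive budget and a utility function
$$U(x)=\min_k\,(u^k\cdot x+T^k),$$
with nonnegative coefficients and $U(0)=0$. The affine functions are the *pieces* of $U$.

We assume *non-satiation*: for each buyer, some good has a positive coefficient in all her pieces. She then spends her whole budget, and spends nothing on goods absent from her utility.

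A Fisher market is the exchange market in which each agent owns a share of every good proportional to her budget. PLC exchange markets with non-satiation and strictly positive endowments satisfy the sufficiency conditions of Arrow and Debreu. Computing an equilibrium of such a market is in FIXP [GMV, FHHH].

### 2.2 Exchange markets with CES utilities

Fix a rational $\rho<-1$. A trader has an endowment and a set of goods that she *wants*. Her utility is $(\sum_j\alpha_jx_j^\rho)^{1/\rho}$, where the sum is over these goods and $\alpha_j>0$. Put
$$\sigma=\frac1{1-\rho},\qquad \theta=1-\sigma\in\left(\tfrac12,1\right).$$
At positive prices she spends on good $j$ the fraction
$$\frac{\alpha_j^\sigma p_j^\theta}{\sum_k\alpha_k^\sigma p_k^\theta}\tag{1}$$
of her income.

We assume that every trader owns some good and wants some good. We also assume *strong connectivity*: the graph with an arc $j\to k$ whenever some owner of $j$ wants $k$ is strongly connected. A trader with positive income has no optimal bundle if a good she wants is free. Hence all equilibrium prices are positive, and we normalize their sum to 1. An equilibrium exists, and computing one is in FIXP [CPY].

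### 2.3 The classes FIXP and $\mathrm{FIXP}_a$

In a FIXP reduction, each coordinate of a solution to the source problem must be a rational affine function of one coordinate of a solution to the target problem.

The *strong approximation* version of a problem asks for a rational point within $\ell_\infty$-distance $\varepsilon$ of an exact solution, where $\varepsilon$ is given in binary. The class $\mathrm{FIXP}_a$ consists of the discrete search problems that reduce in polynomial time to strong approximation of a FIXP problem.

We use the following results of Etessami and Yannakakis [EY]. Computing a Nash equilibrium of a three-player game is FIXP-complete. Its strong approximation version is $\mathrm{FIXP}_a$-complete, and is hard for square-root sum and PosSLP.

## 3 Complementarity Formulation

Given $F:[0,1]^n\to\mathbb R^n$, the *box complementarity problem* $\mathrm{CP}(F)$ asks for $z\in[0,1]^n$ such that, for all $v$,
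$$z_v<1\ \Rightarrow\ F_v(z)\le0,\qquad z_v>0\ \Rightarrow\ F_v(z)\ge0 .\tag{2}$$
The problem is *quadratic* if each $F_v$ is a polynomial of degree at most two.

**Lemma 1.** *From a three-player game one can compute in polynomial time a quadratic problem whose solutions are in bijection with the Nash equilibria. Each equilibrium probability is twice a coordinate of the solution.*

*Proof.* Let payoffs lie in $[0,1]$, and let each player have at most $k$ strategies. Let $\pi_{is}(x)$ be the bilinear form giving the payoff of player $i$ from strategy $s$. Use variables $z_{is}$ and $\lambda_i$, with respective functions
$$1+\pi_{is}(2z)-(4k^2+2)\lambda_i\qquad\text{and}\qquad \textstyle\sum_s2z_{is}-1 .$$
Note that $0\le\pi_{is}(2z)\le4k^2$.

Consider a solution. If $\sum_s2z_{is}<1$, then $\lambda_i=0$, which forces every $z_{is}=1$. If $\sum_s2z_{is}>1$, then $\lambda_i=1$, which forces every $z_{is}=0$. Both are contradictions, so $x=2z$ is a mixed strategy profile.

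In particular $z_{is}<1$. So (2) says that $1+\pi_{is}(x)\le(4k^2+2)\lambda_i$, with equality when $x_{is}>0$. Thus $x$ is a Nash equilibrium, and it determines $\lambda$. Conversely, every Nash equilibrium satisfies (2) with this $\lambda$. ∎

For Fisher markets we need a more special form.

**Lemma 2.** *A quadratic problem can be transformed in polynomial time into one in which*
$$F_v(z)=a_v(z)-z_v\,d_v(z),\qquad a_v,\ d_v\ \text{affine}.\tag{3}$$
*Projection onto the original variables is a bijection between the solution sets.*

*Proof.* Add a variable $r_j$ with function $1-r_j(1+z_j)$, and a variable $w_{ij}$ with function $z_i-2r_jw_{ij}$.

If $F_v$ is strictly decreasing in its own variable and has a root in $[0,1]$, then (2) holds exactly at that root. So the new conditions are equivalent to $r_j=1/(1+z_j)$ and $w_{ij}=z_i(1+z_j)/2$. Now replace each product $z_iz_j$ in the original functions by $2w_{ij}-z_i$. ∎

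For CES markets we need to tolerate a very small error. Call $z\in[0,1]^n$ an *$\varepsilon$-solution* if, for all $v$,
$$z_v<1-\varepsilon\ \Rightarrow\ F_v(z)\le\varepsilon,\qquad z_v>\varepsilon\ \Rightarrow\ F_v(z)\ge-\varepsilon .$$

**Lemma 3.** *Given a quadratic problem and $k\ge1$, one can compute $N_0$, polynomial in the size of the problem and in $k$, such that every $2^{-2^{N_0}}$-solution is within $2^{-k}$ of a solution.*

*Proof.* We use the following case of the main theorem of [JPT]. Let a box in $\mathbb R^\nu$, $\nu\ge2$, be defined by $2\nu$ linear inequalities, and let $G$ be a polynomial of degree at most four. Suppose all coefficients are integers of absolute value at most $H$. Then the minimum of $G$ on the box is either zero or has absolute value at least $(H+\nu)^{-2^{O(\nu)}}$.

Let $z$ be an $\varepsilon$-solution. Let $Q\subseteq[0,1]^n$ be a cell of the grid $2^{-k}\mathbb Z^n$ containing $z$. Let the integer $L\ge1$ bound every $|F_v|$ on $[0,1]^n$. On $Q\times[0,L]^{2n}$ define
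$$G(z',a,b)=\sum_v\Big[(F_v(z')-a_v+b_v)^2+a_v(1-z'_v)+b_vz'_v\Big]\ \ge\ 0 .$$
Every zero of $G$ gives a solution $z'\in Q$.

Take $z'=z$, and let $a$ and $b$ be the positive and negative parts of $F(z)$. Then $G\le nL\varepsilon$. After clearing denominators, the cited bound shows that $\min G=0$ whenever $\varepsilon\le2^{-2^{N_0}}$, for a suitable polynomial $N_0$. ∎

## 4 Reduction: Complementarity to Fisher Markets

Take a problem of the form (3), and substitute $y_v=(1+2z_v)/4$. The box becomes $[\frac14,\frac34]^n$ and the form is unchanged. So we may write $F_v=a_v(y)-y_vd_v(y)$.

Choose $K$ so large that the affine functions
$$A_{v^+}=Ky_v+a_v,\qquad A_{v^-}=K(1-y_v)+d_v-a_v$$
are positive on the box. Then
$$\frac{A_{v^+}}{y_v}-\frac{A_{v^-}}{1-y_v}=\frac{F_v}{y_v(1-y_v)} .\tag{4}$$

**Goods.** There is a good $0$, and two *partner* goods $v^+,v^-$ for each variable $v$. The intended prices are
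$$p_0=1,\qquad p_{v^+}=y_v,\qquad p_{v^-}=1-y_v .\tag{5}$$
We will arrange that $A_g$ is the money spent on good $g$ for the purpose of the computation.

**Small buyers.** Fix a good $g\ne0$. For each variable $u$, let $s_{gu}$ be the absolute value of the coefficient of $y_u$ in $A_g$. Let $h_{gu}$ be $u^-$ if this coefficient is positive, and $u^+$ otherwise. Put
$$\beta_{gu}=\tfrac34s_{gu}+\tfrac1n\min A_g,$$
where the minimum is over the box. Under (5),
$$A_g=\sum_u\big(\beta_{gu}-s_{gu}\,p_{h_{gu}}\big),\tag{6}$$
and every term is positive.

For each pair $(g,u)$ create two buyers, each with budget $\beta_{gu}$. Write $h=h_{gu}$ and $s=s_{gu}$, and let $\bar h$ be the partner of $h$. Their utilities are
$$x_g+4\min\{x_h,s\}\qquad\text{and}\qquad x_0+4\min\{x_{\bar h},s\}.$$
Let $b$ be the total budget of the small buyers, and put $C=9b$.

**Regulators.** For each $v$ create a buyer $R_v$ with budget $3C$ and utility
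$$x_0+\tfrac14\min\{3x_{v^+}+x_{v^-},\ x_{v^+}+3x_{v^-}\}.$$
She behaves like a firm that makes good $0$ out of $v^+$ and $v^-$.

**Supplies.** Each good $v^\pm$ has supply $C$. Good $0$ has supply $2nC+b$.

Every utility has at most two pieces, involves at most three goods, and is non-satiated.

**Lemma 4.** *In every equilibrium the prices have the form (5), with $y\in[\frac14,\frac34]^n$. If $R_v$ buys less of $v^+$ than of $v^-$, then $y_v=\frac34$. If she buys more, then $y_v=\frac14$.*

*Proof.* The utility of $R_v$ is strictly increasing in each of her three goods. So all prices are positive and all goods are fully sold. The total budget is $3nC+b$, hence
$$p_0\le\frac{3nC+b}{2nC+b}\le\frac32 .$$

By buying only good $0$, regulator $R_v$ gets utility at least $2C$. Without good $0$ she gets at most $C$. So she buys some of good $0$, and her marginal utility of money is $1/p_0$.

By the optimality conditions, her utility has a supergradient $(1,y_v,1-y_v)$ at her bundle, with $y_v\in[\frac14,\frac34]$, such that
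$$p_{v^+}\ge y_vp_0,\qquad p_{v^-}\ge(1-y_v)p_0 .\tag{7}$$
Equality holds for each good that she buys. If she buys unequal amounts of $v^+$ and $v^-$, only one piece is active, and $y_v$ has the value stated in the lemma.

It follows that she spends at most $p_0C\le\frac32C$ on $v^+$ and $v^-$. So the regulators together spend at least $\frac32nC$ on good $0$. Its supply is at most $3nC$, and therefore $p_0\ge\frac12$.

By (7), every price is at least $\frac18$. The small buyers thus take at most $8b<C$ units of any good. Hence $R_v$ buys both $v^+$ and $v^-$, and (7) holds with equality.

Finally, the value of all goods equals the total budget:
$$p_0(2nC+b)+n\,p_0C=3nC+b .$$
So $p_0=1$. ∎

**Lemma 5.** *The equilibrium price vectors are exactly the vectors (5) for which $y$ solves the complementarity problem.*

*Proof.* Consider any prices (5) with $y$ in the box. For a small buyer, the capped term yields at least $16/3$ units of utility per unit of money. The linear term yields at most $4$. So she buys $s$ units for the capped term, which she can afford, and spends the rest on the linear term. This description is also correct when $h=g$.

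The two buyers created for $(g,u)$ make equal capped purchases of $h$ and $\bar h$. Hence the capped purchases of $v^+$ and of $v^-$ have the same total, say $S_v$. By (6), the remaining money that small buyers spend on $g$ is $A_g(y)$.

So $v^+$ and $v^-$ clear if and only if $R_v$ buys
$$x_{v^+}=C-S_v-\frac{A_{v^+}}{y_v},\qquad x_{v^-}=C-S_v-\frac{A_{v^-}}{1-y_v}.\tag{8}$$
By (4), $x_{v^-}-x_{v^+}$ has the sign of $F_v$.

In an equilibrium, Lemma 4 now shows that $F_v>0$ implies $y_v=\frac34$, and $F_v<0$ implies $y_v=\frac14$. This is (2).

Conversely, let $y$ be a solution. Give $R_v$ the amounts (8), which lie between $C-4b$ and $C$. Let her spend the rest of her budget on good $0$. By (2), the vector $(1,y_v,1-y_v)$ is a supergradient at this bundle. It equals her price vector, so the bundle is optimal. All goods $v^\pm$ clear. Good $0$ clears because the total budget equals the value of all goods. ∎

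Lemmas 1, 2 and 5 give a bijection between Nash equilibria and equilibrium prices. Each Nash probability equals $4p_{v^+}-1$ for some $v$. Together with membership in FIXP, this proves the following.

**Theorem 6.** *Computing an equilibrium of a Fisher market with non-satiated PLC utilities is FIXP-complete. This holds even if each utility has at most two pieces and depends on at most three goods.*

**Corollary 7.** *Computing an equilibrium of a PLC exchange market with non-satiation and strictly positive endowments is FIXP-complete.*

*Proof.* View our Fisher market as an exchange market, as in Section 2.1. The equilibria are the same up to scaling. The prices (5) always sum to $n+1$, so the Nash probabilities remain affine functions of single normalized prices. ∎

**Corollary 8.** *Deciding whether a two-piece Fisher market has an equilibrium whose prices satisfy given upper bounds is $\exists\mathbb R$-complete.*

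*Proof.* By linear programming duality, the equilibrium conditions form a polynomial system. This gives membership. It is $\exists\mathbb R$-hard to decide whether a three-player game has a Nash equilibrium with all probabilities at most $\frac12$ [SS]. Under our bijection, this condition becomes $p_{v^+}\le\frac38$ for the relevant $v$. ∎

## 5 Reduction: Complementarity to CES Markets

In this section, constants and $O(\cdot)$ terms depend only on $\rho$.

### 5.1 The nonlinear term

Consider two goods with prices $1+\eta$ and $1-\eta$. Two traders own one unit each, of different goods. Each gives weight $\alpha$ to her own good and weight $1$ to the other. Let $\Psi(\eta)$ be half the difference between their total spending on the first good and on the second.

Define $m$ by $\alpha^\sigma=\frac{1+m}{1-m}$, and put
$$\varphi=\frac{(1+\eta)^\theta-(1-\eta)^\theta}{(1+\eta)^\theta+(1-\eta)^\theta}=\tanh(\theta\operatorname{artanh}\eta).$$
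By (1),
$$\Psi(\eta)=\frac{1+\eta}2\cdot\frac{\varphi+m}{1+m\varphi}+\frac{1-\eta}2\cdot\frac{\varphi-m}{1-m\varphi}=\frac{(1-m^2)\varphi+m\eta(1-\varphi^2)}{1-m^2\varphi^2}.$$
The function $\Psi$ is odd and analytic on $(-1,1)$, and $|\Psi|\le1$. Put
$$g=\Psi'(0)=m+\theta(1-m^2),\qquad \kappa(\eta)=\eta-\Psi(\eta)/g .$$

**Lemma 9.** *There is a rational $\alpha>1$ for which $m$ is rational and the following hold.*

1. *$\inf_{0<\eta\le3/5}\Psi(\eta)/\eta>1$. In particular $g>1$.*
2. *$\kappa(\eta)>0$ for $0<\eta<1$.*
3. *$\kappa(\eta)=\kappa_3\eta^3+O(\eta^5)$ for some $\kappa_3>0$.*

*Proof.* Write $\eta=\tanh t$, so that $\varphi=\tanh\theta t$. We have
$$\Psi-\eta=\frac{(1-m)\,\big[(1+m)\varphi-\eta(1+m\varphi^2)\big]}{1-m^2\varphi^2}.$$
At $m=1$ the bracket equals $(1+\varphi^2)(\tanh2\theta t-\tanh t)$. Since $2\theta>1$, this quantity divided by $\eta$ extends to a positive continuous function on $[0,\frac35]$. By compactness, part 1 holds for all $m<1$ close enough to $1$.

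Write $\sigma=k/l$ and take $\alpha=\beta^l$ for a large integer $\beta$. Then $\alpha^\sigma=\beta^k$, so $m$ is rational and close to $1$.

For the other parts, expansion gives
$$g\eta-\Psi=\frac{1-m^2}{1-m^2\varphi^2}\Big[(g-1)\eta\varphi^2+\big((1-\theta)\eta\varphi^2+\theta\eta-\varphi\big)\Big].$$
The inner parenthesis equals
$$\frac{(2\theta-1)\sinh t-\sinh((2\theta-1)t)}{2\cosh t\,\cosh^2\theta t}.$$
This is nonnegative for $t>0$, because $\sinh$ is convex there and $0<2\theta-1<1$. Hence
$$g\,\kappa(\eta)\ge(1-m^2)(g-1)\,\eta\varphi^2\qquad\text{for }0<\eta<1 .$$
This proves part 2. The function $\kappa$ is odd and has no linear term, so the same inequality proves part 3. ∎

We fix this $\alpha$ from now on.

### 5.2 Market clearing in money variables

A *network* is a system of equations in unknowns $\xi_v\in(-1,1)$, one for each *node* $v\in V$:
$$\xi_v=b_v+\sum_uw_{vu}\xi_u+\nu_v\Psi(\xi_v),\qquad \nu_v\ge0,\quad |b_v|+\sum_u|w_{vu}|+\nu_v<1 .\tag{9}$$
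The coefficients are rational, and cycles are allowed.

**Lemma 10.** *From a network one can build in polynomial time a strongly connected CES market, with goods $0$ and $v^\pm$ for $v\in V$, such that every equilibrium has the form*
$$p_0=\frac1{2|V|+1},\qquad p_{v^\pm}=\frac{1\pm\xi_v}{2|V|+1}$$
*for a solution $\xi$ of the network. Each trader owns one good and wants at most two.*

*Proof.* Define a stochastic matrix $P$ on $V\cup\{0\}$. For $u,v\in V$, put
$$P_{vu}=|w_{vu}|+\nu_v\mathbf 1_{u=v},\qquad P_{v0}=1-\nu_v-\sum_u|w_{vu}|,\qquad P_{0u}=\frac1{|V|},\qquad P_{00}=0 .$$
Since $P_{v0}>|b_v|$, the matrix is irreducible. Compute a positive rational vector $c$ with $cP=c$.

For each $v\in V$ and each sign $e$, create the following traders. A trader whose endowment would be zero is omitted.

- For each $u$, a trader who owns $c_v|w_{vu}|$ units of $u^{e\cdot\operatorname{sgn}w_{vu}}$ and wants only $v^e$.
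- A trader who owns $c_v(P_{v0}+eb_v)$ units of good $0$ and wants only $v^e$.
- A trader who owns $c_0/|V|$ units of $v^e$ and wants only good $0$.
- A trader who owns $c_v\nu_v$ units of $v^e$ and wants $v^e$ and $v^{-e}$, with weights $\alpha$ and $1$.

The second and third kinds make the market strongly connected. Since $cP=c$, the supply of $v^e$ is $c_v$ and the supply of good $0$ is $2c_0$.

In an equilibrium, the value of each good equals the money spent on it. Put $t_0=p_0$ and $t_v=(p_{v^+}+p_{v^-})/2$. Add the equations for $v^+$ and $v^-$ and divide by $2c_v$. Together with the equation for good $0$, this gives $t=Pt$. Hence $t$ is constant.

Scale prices so that $t$ is identically $1$, and write $p_{v^\pm}=1\pm\xi_v$. Subtract the equation for $v^-$ from the one for $v^+$ and divide by $2c_v$. The result is (9). ∎

### 5.3 Signs and products

A node with $\nu_v=0$ computes an affine combination of other nodes. The only restriction is that the coefficients, including the constant, have absolute values summing to less than $1$. A *block* is a part of a network. The claims below hold in every solution of any network that contains the block.

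**Lemma 11.** *For every $D$ there is a block with $D+O(1)$ nodes, input $\xi$ and output $S(\xi)$, such that*
$$\xi\ge2^{-3^D}\ \Rightarrow\ S(\xi)\ge\tfrac35,\qquad \xi\le-2^{-3^D}\ \Rightarrow\ S(\xi)\le-\tfrac35 .$$

*Proof.* By Lemma 9(1), there are a rational $\mu$ with $0<\mu<1-1/g$ and a constant $0<\lambda<1$ such that $\kappa(\eta)\le\lambda\mu\eta$ on $[0,\frac35]$. Consider the node
$$\eta=\mu\xi+\Psi(\eta)/g,\qquad\text{that is,}\qquad\kappa(\eta)=\mu\xi .$$

Let $\xi>0$. By Lemma 9(2) and oddness, $\eta>0$. Since $\kappa(\eta)=O(\eta^3)$ on $(0,1)$, we have $\eta\ge c\,\xi^{1/3}$ for a constant $0<c\le1$. By the choice of $\mu$, we also have $\eta\ge\min\{\frac35,\xi/\lambda\}$.

Connect such nodes in a chain, starting from an input of at least $2^{-3^D}$. By the first bound, the value after $D$ nodes is at least $c^{3/2}/2$. By the second, a constant number of further nodes raises it to at least $\frac35$. Negative inputs are symmetric. ∎

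**Lemma 12.** *There are a constant $\gamma>0$, a rational constant $0<r\le\frac12$, and a block of constant size with inputs $a,b,c$ and output $T(a,b,c)$, with the following property. If $M=\max\{|a|,|b|,|c|\}\le r$, then*
$$T(a,b,c)=\gamma\,abc\,(1+E),\qquad |E|\le\tfrac12,\quad E=O(M^2).$$

*Proof.* The node $\eta=\xi/2+\Psi(\eta)/(2g)$ satisfies $\eta+\kappa(\eta)=\xi$. Since $\kappa(\eta)$ has the sign of $\eta$, we have $|\eta|\le|\xi|$. So for small $|\xi|$, the value $\eta$ is given by the local inverse of $\eta+\kappa(\eta)$. This is an odd analytic function $h(\xi)=\xi-\kappa_3\xi^3+O(\xi^5)$.

Use four such nodes to form
$$T(a,b,c)=-\frac15\sum_{e,e'\in\{\pm1\}}ee'\;h\!\left(\frac{a+eb+e'c}4\right).$$
Near the origin this function is analytic and odd in each variable. It is therefore $abc$ times an analytic function that is even in each variable. Since $\sum ee'(a+eb+e'c)^3=24abc$, the value of the latter function at the origin is $\gamma=3\kappa_3/40$. The claim follows for small enough $r$. ∎

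We shrink $r$ so that also $r\le\min\{\gamma/2,\,1/(2\gamma)\}$.

**Lemma 13.** *For every $N$ there is a block with $O(N+1)$ nodes and no input whose output $\delta$ satisfies $r^{4^N}\le\delta\le2^{-2^N}$.*

*Proof.* Put $\delta_0=r$ and $\delta_{j+1}=T(\delta_j,\delta_j,\delta_j)$. By Lemma 12 and the choice of $r$, we have $\delta_j^4\le\delta_{j+1}\le\delta_j^2$. Take $\delta=\delta_N$. ∎

### 5.4 Simulating the complementarity problem

Take a quadratic problem, and write
$$F_v(z)=\sum_{0\le i\le j\le n}c_{vij}\,z_iz_j,\qquad z_0=1 .$$
Let $L$ be an integer greater than $\sum_{i,j}|c_{vij}|$ for every $v$. Let $\omega=2^{-k}\le r/20$ be the desired accuracy.

We choose $N$ at the end, large enough that $\delta\le\omega/2$. We then choose $D=2N+O(1)$ such that $2^{-3^D}\le r^{5\cdot4^N}$. All sign blocks use this $D$, so they are decisive on inputs of absolute value at least $\tau:=\delta^5$.

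The network contains the block for $\delta$, a constant node $\omega$, and the nodes below for $v=1,\dots,n$. Here $s_0$ means $\delta$, and each occurrence of $S$ or $T$ is a fresh block.
$$f_v=\sum_{i\le j}\frac{c_{vij}}L\,T(s_i,s_j,\delta),$$
$$s_v=\frac14\left[S(f_v)+S\!\left(\frac{\delta-s_v}3\right)+S\!\left(\frac{-s_v}3\right)\right],\tag{10}$$
$$e_v=\frac{T(\omega,s_v,\delta)-T(o_v,\delta,\delta)}3,\qquad o_v=r\,S(e_v).\tag{11}$$
The node $s_v$ holds $z_v$ at scale $\delta$. The node $o_v$ copies it to scale $\omega$, where it can be read from approximate prices.

Fix a solution of the network, and let $z_v$ be the point of $[0,1]$ nearest to $s_v/\delta$.

**Lemma 14.** *We have $|z_v-s_v/\delta|\le3\delta^4$ for all $v$, and $z$ is an $O(L\delta^2)$-solution.*

*Proof.* Consider the three inputs to the sign blocks in (10). If two of them are at least $\tau$, then
$$s_v>\tfrac14\left(\tfrac35+\tfrac35-1\right)=\tfrac1{20}.$$
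If two of them are at most $-\tau$, then $s_v<-\frac1{20}$.

If $s_v\ge\delta+3\tau$, the last two inputs are at most $-\tau$, which forces $s_v<0$. If $s_v\le-3\tau$, they are at least $\tau$, which forces $s_v>0$. Both are contradictions. Hence $-3\tau<s_v<\delta+3\tau$, which is the first claim.

In particular $|s_v|\le2\delta<\frac1{20}$. So no two of the inputs are at least $\tau$, and no two are at most $-\tau$. Therefore
$$s_v\le\delta-3\tau\ \Rightarrow\ f_v<\tau,\qquad s_v\ge3\tau\ \Rightarrow\ f_v>-\tau .\tag{12}$$

All $|s_i|$ are at most $2\delta\le r$. Lemma 12 and the first claim give $T(s_i,s_j,\delta)=\gamma\delta^3(z_iz_j+O(\delta^2))$. Thus
$$f_v=\gamma\delta^3\big(F_v(z)/L+O(\delta^2)\big).$$
By (12), $z_v\le1-3\delta^4$ implies $F_v(z)\le O(L\delta^2)$. Likewise $z_v\ge3\delta^4$ implies $F_v(z)\ge-O(L\delta^2)$. ∎

**Lemma 15.** *For all $v$, $o_v=\omega z_v+O(\omega^3)$.*

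*Proof.* By (11), $|o_v|<r$. So Lemma 12 applies to both products in $e_v$. The first satisfies
$$|T(\omega,s_v,\delta)|\le3\gamma\omega\delta^2\le\tfrac3{20}\gamma r\delta^2 .$$

Suppose $e_v\ge\tau$. Then $o_v\ge\frac35r$, so $T(o_v,\delta,\delta)\ge\frac3{10}\gamma r\delta^2$. This makes $e_v$ negative, a contradiction. The case $e_v\le-\tau$ is symmetric.

Hence $|e_v|<\tau$. Dividing by $\gamma\delta^2/3$ gives
$$\big|\,\omega\,(s_v/\delta)(1+E)-o_v(1+E')\,\big|<3\delta^3/\gamma,$$
where $E$ and $E'$ are the errors from Lemma 12. Since both are at most $\frac12$ in absolute value, $o_v=O(\omega)$. Then both errors are $O(\omega^2)$, and the claim follows from Lemma 14. ∎

Putting these lemmas together, we obtain the following.

**Theorem 16.** *For every fixed rational $\rho<-1$, strong approximation of equilibrium prices in strongly connected CES markets is $\mathrm{FIXP}_a$-complete. This holds even if each trader owns one good and wants at most two.*

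*Proof.* Membership follows from [CPY]. For hardness, start with a three-player game and apply Lemma 1. Given $k$, take $N_0$ from Lemma 3. Choose $N$, polynomial in the input size and $k$, so that $\delta\le\omega/2$ and the error in Lemma 14 is at most $2^{-2^{N_0}}$. The network then has polynomial size. Build its market by Lemma 10.

Suppose we are given prices within $\omega^2/(2|V|+1)$ of an exact equilibrium. That equilibrium defines a solution of the network, and we recover each $o_v$ to within $\omega^2$. By Lemma 15, dividing by $\omega$ gives $z$ to within $O(\omega)$.

By Lemmas 14 and 3, $z$ is within $\omega$ of an exact solution. We have thus found a Nash equilibrium to within $O(2^{-k})$. Taking $k=\lceil\log_2(1/\varepsilon)\rceil+O(1)$ completes the reduction. ∎

## 6 An Obstruction to Exact Reductions for CES Markets

The market of Section 4 can compute $\max\{0,t\}$ exactly for $t\in[-1,1]$: take $F(z)=t-z$. Exact maximum gates are a basic part of FIXP circuits. We show that the oddness of the number of equilibria prevents CES markets from providing them, except possibly in a degenerate way.

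Let $M_t$, for $t\in[-1,1]$, be a family of strongly connected CES markets with fixed utilities. Each endowment is a polynomial in $t$ that is either identically zero or positive on $[-1,1]$. Call $M_t$ *regular* if, at each equilibrium, the Jacobian of excess demand has rank one less than the number of goods.

**Theorem 17.** *Let $\ell$ be an affine function of the normalized prices, and let $q$ be a polynomial. Suppose that $\ell(p)=q(t)$ at every equilibrium of $M_t$, for all $t$ in an open interval $J\subseteq[-1,1]$. Suppose also that $M_{t_0}$ is regular for some $t_0\in J$. Then for every $t\in[-1,1]$, the market $M_t$ has an equilibrium with $\ell(p)=q(t)$.*

*Proof.* Consider a sequence of parameters and normalized prices in which some price tends to zero. By strong connectivity, along a subsequence some trader has income bounded away from zero and wants a good whose price tends to zero. By (1), her demand for it is unbounded. Hence equilibrium prices are bounded away from zero, uniformly in $t$.

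The same argument gives the boundary condition in Dierker's theorem [Die], which says that a regular economy has an odd number of equilibria. By the implicit function theorem and compactness, for $t$ near $t_0$ the equilibria form an odd number of analytic arcs.

Let $l$ be the denominator of $\theta$, and substitute $p_j=x_j^l$ with $x_j>0$. After clearing denominators, the equilibrium conditions and the equation $\ell(p)=q(t)$ are polynomial in $(t,x)$. Let $\Gamma$ be the real Zariski closure of the arcs. It is an algebraic curve on which all these polynomial equations hold. Its fibers over $t$ are finite, since $t$ is nonconstant on each irreducible component.

Let $\Gamma^+$ be the part of $\Gamma$ with $x>0$ and $|t|\le1$. Its points are equilibria satisfying $\ell(p)=q(t)$. By the uniform lower bound on prices, $\Gamma^+$ is compact.

A real algebraic curve has an even number of half-branches at each point [BCR, §9.5]. So the number of points of $\Gamma^+$ over $t$ has the same parity for all but finitely many $t$. Near $t_0$ this number is odd. Hence the fiber is nonempty for all but finitely many $t$, and by compactness for all $t$. ∎

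Now suppose $\ell(p)=\max\{0,t\}$ at every equilibrium of every $M_t$. Apply Theorem 17 with $q(t)=t$ on $(0,1)$, and with $q(t)=0$ on $(-1,0)$. It follows that $M_t$ is not regular for any $t$ with $0<|t|<1$.

This does not prove that the real-valued CES problem fails to be FIXP-hard. It leaves open reductions whose markets are degenerate throughout, and reductions that do not treat the input numbers as polynomial parameters.
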